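# The critical coupling of the 1D spinless Holstein model with heavy ions.

Claude

*Autonomous unpublished manuscript*

*Abstract: We consider spinless fermions on a chain, coupled with strength $\lambda$ to quantized optical phonons of small frequency $1/\sigma_0$. At any density the ground state is disordered, with power law decay, as long as $\lambda^2\log\sigma_0$ stays below an explicit constant, and we compute the anomalous exponent in this region. For the half filled band with dispersionless phonons the constant is $4\pi$, and it is optimal: above it the ground state has long range order.*

## §1 Model and results.

We consider spinless fermions on a ring of $L$ sites, with an oscillator $\varphi_{\vec x}$ attached to each site. In the units of Benfatto, Gallavotti and Lebowitz, [BGL], the hamiltonian is:

$$
\begin{aligned}
H={}&-\tfrac12\sum_{\vec x}\big(a^+_{\vec x}a^-_{\vec x+1}+a^+_{\vec x+1}a^-_{\vec x}\big)+\cos p_F\sum_{\vec x}n_{\vec x}
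+\tfrac12\sum_{\vec x}(-\nu+\lambda\varphi_{\vec x})(n_{\vec x}-\tfrac12)\\
&+\tfrac12\sum_{\vec x}\Big[-\frac1{\sigma_0^2}\frac{\partial^2}{\partial\varphi_{\vec x}^2}+\varphi_{\vec x}^2+b^2(\varphi_{\vec x}-\varphi_{\vec x+1})^2\Big]
\end{aligned}\tag{1.1}
$$

Here $n_{\vec x}=a^+_{\vec x}a^-_{\vec x}$, $\sigma_0^2$ is the mass of the ions and $b\ge0$ measures the phonon dispersion. The Fermi momentum $p_F\in(0,\pi)$ is given; at finite $L$ it is approximated by odd multiples of $\pi/L$. The counterterm $\nu$ is chosen so that the interaction does not move it.

Ground state correlations are obtained by letting the inverse temperature $\beta$ and $L$ tend to infinity. We call $G(\vec x)$ the two point Schwinger function at time $0^-$. For free fermions it equals $-\sin(p_F\vec x)/\pi\vec x$.

We set $\zeta=2$ if $p_F=\pi/2$, $\zeta=1$ otherwise, and:

$$
\omega=\frac1{\sigma_0},\quad g=\frac{\lambda^2}4,\quad v=\sin p_F,\quad s_F=\frac1{1+4b^2v^2},\quad
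\Theta=\frac{\zeta s_F}{8\pi v}\,\lambda^2\log\sigma_0\tag{1.2}
$$

### §1.1 The static limit and the expected transition.

Let $p_F=\pi/2$ and $\nu=b=0$. For $\sigma_0=\infty$ the ground state has period two at every $\lambda\ne0$, [LM]. A potential $(-1)^{\vec x}a$ lowers the fermion energy per site by $\frac{a^2}{2\pi}\log\frac1a+O(a^2)$ and costs an elastic energy $a^2/2g$. The resulting Peierls gap is therefore of the order of:

$$\Delta=e^{-\pi/g}\tag{1.3}$$

Hirsch and Fradkin, [HF], argued that for finite $\sigma_0$ the order appears only above a critical coupling. Caron and Bourbonnais, [CB], predicted from a one loop renormalization group that for heavy ions the transition occurs when $\omega$ is comparable to $\Delta$. See also [BB], and [BMH] for numerical evidence. Since $\omega=\Delta^{\Theta}$, the predicted threshold is $\Theta=1$.

The closest rigorous result is that of [BGL]. There the ground state is shown to be disordered, with an anomalous exponent, for $|\lambda|<\lambda_m(\sigma_0)$, where $\lambda_m\to0$ as $\sigma_0\to\infty$. No rate is given. The method needs moments of an interaction whose range in time is $\sigma_0$, so as it stands it yields a negative power of $\sigma_0$.

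Order with quantized phonons was proved in [MP] for a modified model in two and three dimensions at strong coupling. Reflection positivity was applied to one dimensional fermion–phonon systems in [MOT]. We know of no rigorous result that locates the transition.

### §1.2 The transition in the dynamic model.

**Theorem 1.** *Fix $p_F\in(0,\pi)$, $b\ge0$ and $\epsilon\in(0,1)$. If $\sigma_0$ is large enough, then for all $\lambda$ with $\Theta\le1-\epsilon$ there is a choice of $\nu$ (namely $\nu=0$ if $p_F=\pi/2$) with the following properties. The truncated correlations $\langle n_{\vec x};n_0\rangle$ and $\langle\varphi_{\vec x};\varphi_0\rangle$ tend to $0$ as $|\vec x|\to\infty$, and for large $|\vec x|$:*

$$
G(\vec x)=-\frac{\sin p_F\vec x+o(1)}{\pi\vec x\,|\vec x|^{2\eta}},\qquad
\eta=\Big(\frac{\lambda^2}{16\pi v}\Big)^2\Big[\Big(\frac{s_F}{1-\Theta}-1\Big)^2+o(1)\Big]\tag{1.4}
$$

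*The terms $o(1)$ vanish as $\sigma_0\to\infty$, uniformly in $\lambda$ and in large $\vec x$.*

**Theorem 2.** *Let $p_F=\pi/2$, $\nu=b=0$, and fix $\epsilon\in(0,1)$. Let $\lambda\neq0$ be small enough and $\Theta\ge1+\epsilon$. Then, along a sequence $L\to\infty$, $H$ has a ground state with $L/2$ fermions, unique in this sector, and in this state:*

$$
\liminf_L\Big\langle\Big(\frac1L\sum_{\vec x}(-1)^{\vec x}\varphi_{\vec x}\Big)^2\Big\rangle>0,\qquad
\liminf_L\Big\langle\Big(\frac1L\sum_{\vec x}(-1)^{\vec x}n_{\vec x}\Big)^2\Big\rangle>0\tag{1.5}
$$

Thus at every density $\lambda_m$ can be taken of order $(\log\sigma_0)^{-1/2}$. Moreover the standard half filled chain passes from disorder to order at:

$$\lambda_c^2=\frac{4\pi+o(1)}{\log\sigma_0},\qquad \sigma_0\to\infty\tag{1.6}$$

This is the prediction of [CB], to logarithmic accuracy. We say nothing about the window $|\Theta-1|<\epsilon$, and we do not prove optimality when $p_F\ne\pi/2$ or $b\ne0$.

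Both theorems come from the Proposition of §3. It says that at an energy scale $\mu\gg\omega$ the effective potential equals an explicit sum of tree graphs, up to an error $O(\omega/\mu)$ in dimensionless units. The idea that phonon loops cost a factor $\omega/\mu$ is Migdal's, [Mi]. The point here is to make it a non perturbative bound, valid even though $g$ times the number of scales is not small.

For the scales below $\omega$, Theorem 1 relies on the known infrared analysis of weakly interacting spinless fermions, as [BGL] does. We state that input in §4 and do not reprove it. Theorem 2 is independent of it.

## §2 Reduction to a fermionic problem.

Let $\Lambda$ be the space–time torus, with points $x=(t,\vec x)$. Put $\int dx=\sum_{\vec x}\int_0^\beta dt$ and $(f,h)=\int fh\,dx$. We always take $\beta,L$ large, given the other parameters, and all bounds are uniform in them. The constants $C,c>0$ may depend on $p_F,b,\epsilon$, but not on $g,\omega$.

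The field $\phi=\lambda\varphi/2$ has free covariance $D_0=gS$, where (see [BGL], §2):

$$
\hat S(k)=\frac1{\sigma_0^2k_0^2+1+2b^2(1-\cos\vec k)},\qquad |S(x)|\le C\omega\,e^{-c(\omega|t|+|\vec x|)}\tag{2.1}
$$

Integrating it out leaves a grassmannian integral with propagator $(-ik_0+e(\vec k))^{-1}$, $e(\vec k)=\cos p_F-\cos\vec k$. The integrand is $e^{V_{-1}}$, with:

$$
V_{-1}(u,\psi)=-(u,\rho)+\tfrac12(\rho,D_0\rho),\qquad \rho_x=\psi^+_x\psi^-_x-\bar\rho\tag{2.2}
$$

The constant $\bar\rho$ is at our disposal, and $u=-\nu/2-g(\bar\rho-\frac12)$. We shall let $u$ be an arbitrary external field, so that it also generates the density correlations. Propagators at time $0$ are evaluated at $0^-$.

Let $\chi$ be smooth and non increasing, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\gamma=64$ and $\mu_j=\mu_0\gamma^{-j}$, with $\mu_0$ a small constant. Set $\chi_{-1}=1$ and $\chi_j(k)=\chi\big(\sqrt{k_0^2+e^2}/\mu_j\big)$ for $j\ge0$. Given $N\ge1$, we split the propagator as $\Gamma_0+\dots+\Gamma_N+\Gamma_{>N}$ and we fix $\bar\rho$:

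$$
\hat\Gamma_j=\frac{\chi_{j-1}-\chi_j}{-ik_0+e},\qquad \hat\Gamma_{>N}=\frac{\chi_N}{-ik_0+e},\qquad \bar\rho=-\sum_{j=0}^N\Gamma_j(0)\tag{2.3}
$$

The kernel $\Gamma_0$ is bounded and decays faster than any power. For $j\ge1$, integration by parts gives, for all $a,m$:

$$
\Gamma_j(x)=\sum_{\sigma=\pm}e^{-i\sigma p_F\vec x}\,\Gamma_{j\sigma}(x),\qquad
|\partial^a\Gamma_{j\sigma}(x)|\le \frac{C_{a,m}\,\mu_j^{1+a}}{(1+\mu_j|x|)^{m}}\tag{2.4}
$$

A propagator $\Gamma$ has *determinant bound* $\delta$ if $|\det(\langle f_i,f'_l\rangle\Gamma(x_i,y_l))_{i,l\le n}|\le\delta^{2n}$ for all $n$, all points and all unit vectors $f_i,f'_l$. Gram's inequality gives $\delta^2\le C\mu_j$ for $\Gamma_j$, $j\ge1$, and for $\Gamma_{>j}$. For $\Gamma_0$ one has $\delta\le C$, by [PS].

Fix an integer $p$, and give a finite set of points the weight $w=(1+\omega\,\mathrm{diam})^p$. For a kernel $W$, let $\|W\|_w$ be the integral of $w|W|$ over all arguments but one, maximized over the choice and the position of that one. Let $\|\cdot\|_1$ denote the operator norm on $L^1(\Lambda)$.

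For a *partial sum* $\Gamma=\Gamma_0+\dots+\Gamma_{j-1}+\tau\Gamma_j$, with $j\le N$ and $\tau\in[0,1]$, the bubble and the dressed phonon propagator are:

$$\Pi(x)=-\Gamma(x)\Gamma(-x),\qquad D=(1-D_0\Pi)^{-1}D_0\tag{2.5}$$

Write $\Pi=\sum_{i\le j}\Pi_i$, where $\Pi_i$ collects the products in which the smaller scale index is $i$. By (2.4), for $i\ge1$:

$$
\Pi_i(x)=\sum_Qe^{-iQ\vec x}\,\pi_{iQ}(x),\qquad |\partial^a\pi_{iQ}(x)|\le \frac{C_{a,m}\,\mu_i^{2+a}}{(1+\mu_i|x|)^{m}}\tag{2.6}
$$

where $Q$ runs over the distinct values of $0,\pm2p_F$ mod $2\pi$. For $1\le i\le j-2$, linearizing $e$ at the Fermi points gives:

$$
\begin{gathered}
\hat\Pi_i(0,0)=O(\mu_i),\qquad \hat\Pi_i(0,\pm2p_F)=B+O(\mu_i),\\
B=\zeta\int\frac{d^2k}{(2\pi)^2}\,\frac{\chi_{i-1}^2-\chi_i^2}{k_0^2+v^2\vec k^2}=\frac{\zeta\log\gamma}{2\pi v}
\end{gathered}\tag{2.7}
$$

At $Q=0$ the leading term vanishes because $(-ik_0\pm v\vec k)^{-2}$ has zero angular average.

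For Theorem 2 we also need the model from which the soft phonon modes have been removed. Divide the ring into blocks of $\ell$ sites. Let $P$ be the orthogonal projection on the functions equal to $(-1)^{\vec x}$ times a constant on each block, and let $P^\perp=1-P$.

**Lemma 1.** *Let $gN\le C$ and $\omega\le\mu_N$. Suppose that one of the following holds:*

*(a) $D_0=gS$ and $gs_FBN\le1-\epsilon$;*

*(b) $p_F=\pi/2$, $b=0$, $D_0=gSP^\perp$, $N\le\ell\le\mu_N^{-1}$ and $g\log\ell\le(1-\epsilon)\pi$.*

*Then, for $g$ small, $\|D\|_w\le Cg$ for all partial sums. In case (b) also $\|P^\perp\Pi P\|_1\le C$.*

*Proof.* Fix $k\ge2$ and expand $\Pi^k=\sum\Pi_{i_1}\cdots\Pi_{i_k}$. The terms having an index outside $[1,j-2]$ contribute $O(N^{k-1})$. In each of the others let $i$ be the largest index.

By (2.6), a factor $\Pi_{i'}$ with $i'\le i$ acts on $e^{-iQ\vec x}\pi_{iQ}$ as multiplication by $\hat\Pi_{i'}(0,Q)$, with an $L^1$ error $C\mu_i/\mu_{i'}$. This error and those in (2.7) are summable over $i'$. Hence, in $\|\cdot\|_1$:

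$$\Pi^k=B^{k-1}\sum_{i_1,\dots,i_k}\ \sum_{Q\ne0}e^{-iQ\vec x}\pi_{iQ}+O(N^{k-1})\tag{2.8}$$

In case (a), $S$ acts on $e^{-iQ\vec x}\pi_{iQ}$, up to $O(\mu_i)$, as a convolution in time only. The kernel of this convolution is positive and has integral $\hat S(0,2p_F)=s_F$. So $T=D_0\Pi$ satisfies:

$$\|T^k\|_1\le C(1-\epsilon)^k+C_k\,g\tag{2.9}$$

where the first constant does not depend on $k$.

In case (b) write $\Pi_i=\Pi_i'+\pi_{i0}$, with $\Pi'_i=(-1)^{\vec x}\pi_{i\pi}$ and $\Pi'_0=\Pi_0$. Let $\bar\Pi_i$ be the convolution in time with $\sum_{\vec x}(-1)^{\vec x}\Pi'_i(t,\vec x)$; it commutes with $P$. Then:

$$
\|\pi_{i0}P\|_1\le C(\mu_i+\ell^{-1}),\qquad
\|(\Pi_i'-\bar\Pi_i)P\|_1\le\frac C{\mu_i\ell},\qquad
\|P^\perp\Pi'_i\|_1\le C\mu_i\ell\tag{2.10}
$$

The first bound follows by pairing adjacent sites of a block. The second follows from the decay in (2.6), and the third from the smoothness. Using the second for $\mu_i\ell\ge1$ and the third otherwise, we get $\|P^\perp\Pi P\|_1\le C$.

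It follows that $(P^\perp\Pi)^k=P^\perp\Pi^k+O(N^{k-1})$. After $P^\perp$ is applied to (2.8), the terms with $\mu_i\ell<1$ add up to $O(N^{k-1})$. At most $(\log\ell/\log\gamma)^k$ terms remain. Since $S$ now acts on time only and has norm $1$, (2.9) holds again.

In both cases choose $k$, and then $g$, so that $\|T^k\|_1\le\frac12$. Then $\|T^n\|_1\le C2^{-n/k}$. The weight of a chain of $n$ steps is at most $n^p$ times that of its longest step, and $\|T\|_w\le C$. So the weighted $L^1$ norm of $T^n$ is at most $Cn^{p+1}2^{-n/k}$. As $D=\sum_nT^nD_0$ is symmetric, the lemma follows. ∎

## §3 The recursive integration of the scales above the phonon frequency.

We expand functionals $F(u,\psi)$ in both fields. If $F_{m,n}$ is the kernel of degree $m$ in $u$ and $2n$ in $\psi$, we set:

$$\|F\|_r=\sum_{m,n}s^mr^{2n}\|F_{m,n}\|_w\tag{3.1}$$

The constant term is divided by $|\Lambda|$, and the parameter $s$ bounds the fields $u$ that may be substituted. We write $F=F^{(0)}+F^{(2)}+F^{(4)}$ for the parts of degree $0$, $2$ and *at least* $4$ in $\psi$.

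Let $\mathcal E_\Gamma$ be the convolution with the grassmannian integration of propagator $\Gamma$, and let $\mathcal R_\Gamma(V)=\log\mathcal E_\Gamma e^V$. We use the standard one scale estimate, [GK], [SW], [PS]. If $\Gamma$ has determinant bound $\delta$ and $r\ge3\delta$, then $\mathcal R_\Gamma$ is analytic for $\|V\|_{2r}\le c\delta^2/\|\Gamma\|_w$, and:

$$
\|\mathcal E_\Gamma V\|_r\le\|V\|_{2r},\qquad
\|\mathcal R_\Gamma(V)-\mathcal E_\Gamma V\|_r\le C\delta^{-2}\|\Gamma\|_w\|V\|_{2r}^2\tag{3.2}
$$

Indeed the tree formula for truncated expectations bounds the term of order $k$ by $(C\delta^{-2}\|\Gamma\|_w)^{k-1}\|V\|_{2r}^k$. The weight is submultiplicative along the tree, and $u$ is a spectator. The part $V^{(0)}$ is simply added to the result, so it need not be small.

The effective potentials are $V_j=\mathcal R_{\Gamma_j}(V_{j-1})$. In this section we use only the following properties, for some constant $K$:

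(1) $\Gamma_j$ is translation invariant and has determinant bound $\sqrt{K\mu_j}$. Moreover $\|\Gamma_j\|_w\le K/\mu_j$ and $\int dt\sup_{\vec x}|\Gamma_j(t,\vec x)|\le K$. The constant $\bar\rho$ is given by (2.3).

(2) $D_0$ is symmetric and invariant under time translations. Moreover $g(N+1)\le K$, and $[D_0]\equiv\sup_{\vec x}\sum_{\vec y}\sup_tw\,|D_0(t;\vec x,\vec y)|\le Kg\omega$.

(3) For all partial sums $D$ exists and $\|D\|_w\le Kg$.

They hold in both cases of Lemma 1. They imply $\|\Pi\|_w\le C(N+1)$ and, through $D=D_0+D\Pi D_0$, the bound $[D]\le Cg\omega$. We put $r_j=3\sqrt{K\mu_j}$.

### §3.1 The tree approximation.

Take a partial sum $\Gamma$ and put $\mu=\mu_j$. In a given field $\phi$ the fermions can be integrated exactly:

$$
\begin{aligned}
\mathcal W(\phi,\psi)\equiv\mathcal R_\Gamma\big(-(\phi,\rho)\big)&=\bar\rho\int\phi+\mathrm{Tr}\log(1+\Gamma\phi)-\big(\psi^+,\phi(1+\Gamma\phi)^{-1}\psi^-\big)\\
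&\equiv\tfrac12(\phi,\Pi\phi)+Y(\phi,\psi)
\end{aligned}\tag{3.3}
$$

A term of $Y$ with $k$ factors $\phi$ has norm at most $C^k\mu^{2-k}$, if each $\psi$ is counted as $O(\sqrt\mu)$. There are three kinds of terms:

- The linear term, for which $|\bar\rho+\Gamma(0)|\le2K\mu$.
- The open lines, for which we use $\|\Gamma\|_w\le2K/\mu$.
- The loops with $k\ge3$. Here we bound the propagator of largest index $i$ by its supremum, and obtain $\sum_{i\le j}K\mu_i(2K/\mu_i)^{k-1}$.

We now replace the phonon integral by its stationary value:

$$U=\mathcal W(\phi,\psi)-\tfrac12(h,D_0h),\qquad \phi=u+D_0h,\qquad h=\partial_\phi\mathcal W(\phi,\psi)\tag{3.4}$$

For $\Gamma=0$ this gives exactly $V_{-1}$.

With $\tilde u=(1+D\Pi)u$, the equation for $\phi$ reads $\phi=\tilde u+D\,\partial_\phi Y(\phi,\psi)$, and we solve it by iteration. Then $U-\frac12(u,\Pi\tilde u)$ is the sum of all trees whose vertices are terms of $Y$, whose lines are $D$, and whose free $\phi$ legs are $\tilde u$.

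Let $s\le c\mu$ and $r\le16r_j$. By Cayley's formula, the trees with $q$ vertices contribute at most $C(Cg)^{q-1}\mu^2$. Those containing $\tilde u$ have a further factor $s/\mu$. Hence:

$$
\begin{gathered}
\|U^{(0)}-\tfrac12(u,\Pi\tilde u)\|_r\le C\mu^2,\qquad \|U^{(2)}\|_r\le C(g\mu+s)\mu,\\
\|U^{(4)}-\tfrac12(\psi^+\psi^-,D\,\psi^+\psi^-)\|_r\le Cg(g\mu+s)\mu
\end{gathered}\tag{3.5}
$$

In particular $\|U^{(4)}\|_r\le Cg\mu^2$. If $\phi_0$ is the solution at $\psi=0$, stationarity gives:

$$U^{(2)}=-\big(\psi^+,\phi_0(1+\Gamma\phi_0)^{-1}\psi^-\big)\tag{3.6}$$

We call $U_j$ the functional $U$ at $\tau=1$, and we set $U_{-1}=V_{-1}$. The next lemma shows that $U_j$ almost solves the exact recursion.

**Lemma 2.** *If $g\le c$ and $s\le c\mu_j$, then $\|\mathcal R_{\Gamma_j}(U_{j-1})-U_j\|_{r_j}\le Cg\omega\mu_j$.*

*Proof.* Write $\mathcal E_{\tau\Gamma_j}=e^{\tau\mathcal A}$, where $\mathcal A$ is the second order operator that contracts two fields $\psi$ with $\Gamma_j$. The functional $\mathcal W$ satisfies Polchinski's equation, [Po], $\partial_\tau\mathcal W=e^{-\mathcal W}\mathcal Ae^{\mathcal W}$.

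By stationarity, the first derivatives of $U$ in $\tau$ and $\psi$ equal those of $\mathcal W$ at fixed $\phi$. The second derivative in $\psi$ has an extra term, in which one derivative acts on $\phi$. Therefore:

$$\partial_\tau U=e^{-U}\mathcal Ae^U-R\tag{3.7}$$

where $R$ is the sum of the trees in which two legs $\psi_x,\psi_y$ belonging to *different* vertices are contracted.

In such a tree choose a line $D(z,z')$ on the path from $x$ to $y$. Cutting it leaves two subtrees, one containing $x,z$ and the other $z',y$. By symmetry we may suppose that the point kept fixed in the norm is in the first.

Let $F(z',y)\ge0$ be the weighted absolute value of the second subtree, integrated over its other points. It is invariant under time translations. We bound $wD$ by its supremum over time, and $\Gamma_j$ by its supremum over space. Integrating first over the common time translation of $z'$ and $y$, we get:

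$$
\int dz'dy\;w|D(z,z')|\,F(z',y)\,|\Gamma_j(\pm(y-x))|\le K\,[D]\,\sup_{z'}\int dy\,F(z',y)\tag{3.8}
$$

In the bound leading to (3.5), this line and the two legs contributed $\|D\|_wr^2\le Cg\mu_j$. Now they contribute $Cg\omega$. The choice of the two legs is paid for by doubling $r$. The trees involved have at least two vertices, so $\|R\|_{2r_j}\le Cg\omega\mu_j$.

Finally, by (3.7), the $\tau$ derivative of $\mathcal R_{(1-\tau)\Gamma_j}(U)$ is the differential of $\mathcal R_{(1-\tau)\Gamma_j}$ at $U$, applied to $-R$. This differential is bounded, by (3.2) and (3.5). Integration over $\tau\in[0,1]$ ends the proof. ∎

### §3.2 Stability.

**Proposition.** *Assume (1)–(3). There are $c,C$, depending only on $K$ and $p$, such that the following holds. If $g\le c$, $\omega\le c\mu_N$, $n\le N$ and $s\le c\mu_n$, then $V_n$ is well defined and $X_n=V_n-U_n$ satisfies:*

$$\|X_n^{(2)}\|_{r_n}\le C\omega\mu_n,\qquad \|X_n^{(4)}\|_{r_n}\le Cg\omega\mu_n\tag{3.9}$$

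*Moreover, for $\|u\|_\infty\le c\mu_n$, and with $\Pi,D$ computed from $\Gamma_0+\dots+\Gamma_n$:*

$$
\big|V_n^{(0)}(u)-V_N^{(0)}(0)-\tfrac12\big(u,(\Pi+\Pi D\Pi)u\big)\big|\le C\big(\mu_n^2+(n+1)\omega\mu_n\big)|\Lambda|\tag{3.10}
$$

*Proof.* For $j\le n$ set:

$$
x_j=\frac{\|X_j^{(2)}\|_{r_j}}{\mu_j},\qquad y_j=\frac{\|X_j^{(4)}\|_{r_j}}{\mu_j},\qquad \varepsilon_j=g+\frac{s+x_{j-1}+y_{j-1}}{\mu_j}
$$

We start from $x_{-1}=y_{-1}=0$, and suppose inductively that $\varepsilon_j$ is small. By Lemma 2, $X_j$ equals $\mathcal R_{\Gamma_j}(V_{j-1})-\mathcal R_{\Gamma_j}(U_{j-1})$ up to $Cg\omega\mu_j$. We split $\mathcal R_{\Gamma_j}=\mathcal E_{\Gamma_j}+\mathcal N$.

The linear part leaves the kernel of $X_{j-1}^{(2)}$ unchanged, apart from producing a term without $\psi$. Since $r_j^2/\mu_j$ is constant, this contributes exactly $x_{j-1}$ to $x_j$. On the higher degrees the linear part contracts:

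$$\|\mathcal E_{\Gamma_j}X_{j-1}^{(4)}\|_{r_j}\le(4/\gamma)^2\,\|X^{(4)}_{j-1}\|_{r_{j-1}}=\tfrac14\mu_jy_{j-1}$$

By (3.2), (3.5) and Cauchy's estimate, $\mathcal N$ has Lipschitz constant $C\varepsilon_j$.

Furthermore $\mathcal N^{(4)}(V)=0$ when $V^{(4)}=0$, because a quadratic potential stays quadratic. So the derivative of $\mathcal N^{(4)}$ with respect to $V^{(2)}$ is at most $C\mu_j^{-2}\|V^{(4)}\|_{2r_j}$. At $V^{(4)}=U^{(4)}_{j-1}$ this is $O(g)$. Collecting the terms:

$$
x_j\le(1+C\varepsilon_j)x_{j-1}+C_1y_{j-1}+Cg\omega,\qquad y_j\le\tfrac12y_{j-1}+Cg(x_{j-1}+\omega)\tag{3.11}
$$

Hence $z_j=\omega+x_j+2C_1y_j$ obeys $z_j\le(1+C_2\varepsilon_j)z_{j-1}$, with $z_{-1}=\omega$. Now:

$$\sum_{i\le j}\varepsilon_i\le K+\frac2{\mu_n}\Big(s+\max_{i<j}z_i\Big)$$

where we took $C_1\ge1$. If $c$ is small, induction shows that this sum is at most $K+1$, that each $\varepsilon_j$ is small, and that $z_j\le e^{C_2(K+1)}\omega$. The second inequality in (3.11) then gives $y_j\le Cg\omega$. This proves (3.9).

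The same estimates, with $s=c\mu_j$, bound $X_j^{(0)}-X_{j-1}^{(0)}$ by $C\omega\mu_j$. For $s=c\mu_n$, its $u$ dependent part is smaller by a factor $\mu_n/\mu_j$. Summing over $j$:

$$|X_n^{(0)}(u)-X_n^{(0)}(0)|\le C(n+1)\omega\mu_n|\Lambda|$$

Also $|V_j^{(0)}(0)-V_{j-1}^{(0)}(0)|\le C\mu_j^2|\Lambda|$, by (3.2). Together with (3.5), these bounds give (3.10). ∎

## §4 The disordered phase.

In this section $\mu=\mu_N$. We denote by $\|\cdot\|^*$ the norm $\|\cdot\|_{r_N}$ with $\omega$ replaced by $\mu$ in the weight. The following input is taken from [BGPS], §5–7. See [BM1] for lattice fermions, the half filled band and the density correlations, [BM2] for the beta function, and [GM] for a review.

**Infrared theorem.** *For $p$ and $K$ large enough there is $\varepsilon_0>0$, independent of $N$, with the following property. Suppose that the potential left after integrating $\Gamma_0,\dots,\Gamma_N$ is $-\mu\bar\nu\int\psi^+\psi^-+V'(\psi)$, and that:*

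- *it has the symmetries of (1.1);*
- *its kernels, and those of the source terms, have bounded $p$-th moments and converge as $\beta,L\to\infty$;*
- *$\varepsilon\equiv\mu^{-2}\|V'\|^*\le\varepsilon_0$.*

*Then there is a real value $\bar\nu(V')=O(\varepsilon)$, Lipschitz in $V'$ and zero under particle–hole symmetry, for which the Schwinger functions have a limit. For this value the truncated density correlation tends to zero at large distance, and for large $|\vec x|$:*

$$
G(\vec x)=-\frac{\sin p_F\vec x+O(\varepsilon)}{\pi\vec x\,(\mu|\vec x|)^{2\eta}},\qquad
\eta=(1+O(\varepsilon))\Big(\frac{\lambda_*}{4\pi v}\Big)^2+O(\varepsilon_4^3)\tag{4.1}
$$

*Here $\varepsilon_4=\mu^{-2}\|V'^{(4)}\|^*$, and $\lambda_*$ is the first order coupling between right and left movers. That is, $-\lambda_*$ is the coefficient of $\psi^+_+\psi^-_+\psi^+_-\psi^-_-$ obtained by evaluating $V'^{(4)}$, with its self contractions, at the Fermi points.*

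The papers quoted phrase their conclusions for particular hamiltonians and start from $N=0$. The statement above is what the infrared part of their proof establishes, and [BGL] transfers it to the Holstein model in the same way. In that proof $V'$ enters only through the endpoints on the highest scale of the tree expansion, which are bounded by $\|V'\|^*$. After the rescaling $x\to\mu x$, the propagator bounds do not depend on $N$. The one ingredient that is not dimensional, the vanishing of the beta function, concerns a reference model independent of $V'$. The formula for $\eta$ is the second order term of its convergent expansion in $V'^{(4)}$.

We now check the hypotheses. Let $M=\log\log\sigma_0$, and choose $N$ so that $M\omega\le\mu<\gamma M\omega$. The assumption $\Theta\le1-\epsilon$ gives case (a) of Lemma 1. It also gives $g\le C/\log\sigma_0$, so $gM^k\to0$ for every $k$. The Proposition therefore applies.

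The expansions converge uniformly in the volume, so the kernels, including those with legs $u$, have limits. We now take $u$ constant, with $|u|\le2\mu M^{-1/2}$. Since the two weights differ by at most a factor $CM^p$:

$$\mu^{-2}\|V_N^{(4)}\|^*\le CgM^p\tag{4.2}$$

For the quadratic part we cannot afford the factor $M^p$. However its two legs are joined by a fermion line, so its range should be $1/\mu$ rather than $1/\omega$. Gauge invariance makes this precise.

**Lemma 3.** *The kernel $X(x)$ of $X_N^{(2)}$ satisfies $\int(1+\mu|x|)^p|X(x)|\,dx\le C\omega$.*

*Proof.* Let $q$ be $(2\pi/\beta,0)$ or $(0,2\pi/L)$. For complex $z$ with $|z|\le\mu/|q|$ define:

$$\Gamma_j^z(x)=\sum_{k=0}^p\binom zk\,(e^{iqx}-1)^k\,\Gamma_j(x)\tag{4.3}$$

Multiplication by $e^{iqx}-1$ is a finite difference in momentum space. Hence $\Gamma_j^z-\Gamma_j$ obeys the bounds in (1), for $\delta^2$ and for the two integrals, with an extra factor $C\mu/\mu_j$. It also vanishes at $x=0$, so $\bar\rho$ is unchanged.

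The bubble then changes by $O(1)$ in $\|\cdot\|_w$. Since $\|D\|_w\le Cg$, property (3) survives. Thus the Proposition holds for the $\Gamma_j^z$, with a larger $K$. The corresponding kernel $X^z$ is analytic in $z$ and has $L^1$ norm at most $C\omega$.

For $z=0,1,\dots,p$ we have $\Gamma_j^z=e^{izqx}\Gamma_j$. This is a gauge transformation, and it leaves $\rho$ invariant. So $X^z=e^{izqx}X$ at these points. The $p$-th finite difference in $z$ is therefore $(e^{iqx}-1)^pX$. By Cauchy's estimate its $L^1$ norm is at most $C\omega(|q|/\mu)^p$. The two choices of $q$ give the claim. ∎

The field $\phi_0$ in (3.6) is constant. By (2.7) $\hat\Pi(0,0)=O(1)$, and on the last scale $Y$ has no linear term at $\psi=0$. Hence $\phi_0=u(1+O(g))$.

Apart from a constant, $V_N=-\phi_0\int\psi^+\psi^-+V'$. By (3.6), (4.2) and Lemma 3:

$$\varepsilon\le C\Big(\frac{|u|^2}{\mu^2}+\frac\omega\mu+gM^p\Big)\le\frac CM\tag{4.4}$$

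which is less than $\varepsilon_0$ for $\sigma_0$ large.

These bounds hold for complex $u$. So, on $|u|\le\mu M^{-1/2}$, the function $\bar\nu(V')$ is $O(M^{-1})$ and has Lipschitz constant $O(M^{-1/2})$ in $u/\mu$. The equation $\phi_0/\mu=\bar\nu(V')$ then has exactly one real solution there, which fixes $\nu$. At half filling $\bar\rho=\frac12$, and by symmetry the solution is $u=\nu=0$.

It remains to compute $\lambda_*$. By (3.5) and (3.9), $V_N^{(4)}$ differs from $\frac12(\psi^+\psi^-,D\,\psi^+\psi^-)$ by $o(g)\mu^2$ in $\|\cdot\|_{r_N}$. By (2.7), $gs_F\hat\Pi(0,2p_F)=\Theta+o(1)$. Hence:

$$\lambda_*=\hat D(0,2p_F)-\hat D(0,0)+o(g)=g\Big(\frac{s_F}{1-\Theta}-1+o(1)\Big)\tag{4.5}$$

Since $\varepsilon_4^3=o(g^2)$ and $\mu^{2\eta}=1+O(g)$, (4.1) becomes (1.4).

Gaussian integration by parts gives $\langle\varphi;\varphi\rangle=S+g\,S\langle n;n\rangle S$, so the phonon correlation decays as well. This proves Theorem 1.

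## §5 The ordered phase.

Now $p_F=\pi/2$, $\nu=b=0$ and $\omega\le\Delta^{1+\epsilon}$. With $\kappa=\epsilon/10$, we choose $N$ and an odd block length $\ell$ so that, up to bounded factors:

$$\mu\equiv\mu_N\simeq\Delta^{1+\kappa},\qquad \ell\simeq\Delta^{-1+7\kappa}\tag{5.1}$$

We take $L$ to be an odd multiple of $6\ell$. The scheme is a Peierls argument based on chessboard estimates, [FL], [FILS]. As in [BCK], it is applied to large blocks whose constrained free energy is computed separately.

### §5.1 The energy of the soft modes.

Write $P\phi=u$, with $u_{\vec x}=(-1)^{\vec x}u_I$ on the block $I$. Then:

$$H=-\frac{g\omega^2}{2\ell}\sum_I\frac{\partial^2}{\partial u_I^2}+\frac1{2g}\sum_{\vec x}u_{\vec x}^2+H'(u)\tag{5.2}$$

Here $H'(u)$ describes the fermions and the oscillators $P^\perp\phi$ in the static field $u$. Let $E(u)$ be its ground state energy, and let $\Phi(u)=E(u)+\sum_{\vec x}u_{\vec x}^2/2g$.

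Since $H'$ is affine in $u$, a convenient trial state is a displaced oscillator ground state times a ground state of $H'$. It gives:

$$\inf\mathrm{spec}\,H\le\min\Phi+\frac{L\omega}{2\ell}\tag{5.3}$$

Given $a>0$, call three consecutive values $u_I$ *aligned* if they are all $>a/2$ or all $<-a/2$.

**Lemma 4.** *Let $a=c_1\mu$, with $c_1$ a small constant, and let $g$ be small. Divide the ring into triples of blocks. If none of them is aligned, then $\Phi(u)\ge\min\Phi+La^2$.*

*Proof.* The partition function $Z(u)=\mathrm{Tr}\,e^{-\beta H'(u)}$ is given by (2.2), with $D_0=gSP^\perp$ and $\bar\rho=\frac12$. Lemma 1(b) applies, with $6\kappa$ in place of $\epsilon$, and so does the Proposition. For $\|u\|_\infty\le c\mu_n$ we have $Z(u)=Z_0\,(\mathcal E_{\Gamma_{>n}}e^{V_n})|_{\psi=0}$, with $Z_0$ independent of $u$ and $n$.

Expanding the exponential and using the determinant bound gives:

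$$\log Z(u)\le\log Z_0+V_n^{(0)}(u)+C\mu_n^2|\Lambda|\tag{5.4}$$

We need the opposite inequality for the single field $u^a=(-1)^{\vec x}a$, with $n=N$. By particle–hole symmetry, $\partial_\phi\mathcal W(u^a,0)$ is a multiple of $(-1)^{\vec x}$, and $D_0$ annihilates it. So $\phi_0=u^a$. By (3.5), (3.6) and (3.9):

$$V_N=V_N^{(0)}-(\psi^+,u^a\psi^-)+V',\qquad \|V'\|_{r_N}\le C(a^2+\omega\mu+g\mu^2)$$

We move the mass term into the integration. This produces the factor $\prod_k\big(1+a^2\chi_N^2/(k_0^2+e^2)\big)^{1/2}\ge1$ and the propagator:

$$\frac{\chi_N\,(ik_0+e)+a\chi_N^2\,(-1)^{\vec x}}{k_0^2+e^2+a^2\chi_N^2}$$

It has $\delta^2\le C\mu$, and we may take $K$ so large that $r_N\ge6\delta$. A dyadic decomposition bounds its $L^1$ norm by $C/a$. Hence (3.2), with $w=1$, applies provided $\|V'\|_{r_N}\le ca\mu$. This is true if $c_1$ is small and then $g$ is small. We conclude:

$$\log Z(u^a)\ge\log Z_0+V_N^{(0)}(u^a)-C\mu^2|\Lambda|\tag{5.5}$$

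Next we evaluate (3.10), noting that $(N+1)\omega\le\mu$. Since $D=DP^\perp$ and $u=Pu$, Lemma 1 gives $|(u,\Pi D\Pi u)|\le C\|u\|_\infty^2|\Lambda|$.

Suppose first that the $u_I$ are generated by reflections from one triple, with mean $\bar u$ and variance $d^2$. By (2.6), (2.7) and (2.10), a scale with $\mu_i\ell\ge1$ contributes $B(\bar u^2+d^2)|\Lambda|$ to $(u,\Pi u)$. A scale with $\mu_i\ell<1$ contributes $B\bar u^2|\Lambda|$. The errors add up to $O(\|u\|^2_\infty|\Lambda|)$.

Recall that $B=\pi^{-1}\log\gamma$ and $g^{-1}=\pi^{-1}\log\Delta^{-1}$. Let $e_*$ be a limit point of $-(\log Z_0+V_N^{(0)}(0))/|\Lambda|$ as $\beta\to\infty$. Then (5.4) and (5.5) give:

$$
\begin{aligned}
\Phi(u)/L&\ge e_*+\frac1{2\pi}\Big[\bar u^2\log\frac{\mu_n}\Delta+d^2\log\frac1{\ell\Delta}\Big]-C\mu_n^2\\
\Phi(u^a)/L&\le e_*-\frac{A}{2\pi}\,a^2+Ca^2,\qquad A\equiv\kappa\log\frac1\Delta
\end{aligned}\tag{5.6}
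$$

If the triple is not aligned, then $|\bar u|\le a/2+\sqrt3\,d$, so that $\bar u^2\le a^2/2+6d^2$. Take the largest $n\le N$ with $\|u\|_\infty\le c\mu_n$. Then $\mu\le\mu_n\le C(a+d)$, and by (5.1):

$$\Phi(u)/L\ge e_*+\frac A{2\pi}\Big(d^2-\frac{a^2}2\Big)-C(d^2+a^2)$$

Since $A\to\infty$ as $g\to0$, this is at least $\Phi(u^a)/L+a^2$.

If instead $\|u\|_\infty>c\mu_0$, we use $E(u)\ge E(0)-L\|u\|_\infty/2$. The elastic term is at least $L\|u\|_\infty^2/6g$. Hence $\Phi(u)\ge\Phi(0)$, and $u=0$ has just been treated.

Finally, for a general $u$, $\Phi(u)$ is at least the average of its values on the fields generated by reflecting the individual triples. This is item (ii) of the appendix. ∎

### §5.2 The Peierls argument.

Let $\mathbb P$ be the distribution of the phonon paths in the sector with $L/2$ fermions, for $\beta$ an even multiple of $1/\omega$. By the appendix it is a reflection positive probability measure, and this sector contains a ground state of $H$.

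A *cell* is a triple of blocks times a time interval $[m/\omega,(m+1)/\omega]$. It is *good* if its three variables stay $>a/4$ during the whole interval, or stay $<-a/4$. In a cell that is not good, one of two events occurs:

- $\mathcal B_1$: the triple is never aligned during the interval;
- $\mathcal B_2$: one of the three variables oscillates by more than $a/4$.

Fix a tiling of $\Lambda$ by cells, $\mathcal M$ in number, and put $z_i=\mathbb P(\mathcal B_i\text{ in all cells})^{1/\mathcal M}$. By the chessboard estimate, [FILS], any $k$ given cells of the tiling are all bad with probability at most $(z_1+z_2)^k$.

Let $T_i$ be the Feynman–Kac integral for $e^{-H/\omega}$ over the paths $u(t)$, restricted to those for which $\mathcal B_i$ holds in a whole row of cells. It is self adjoint and Hilbert–Schmidt, and:

$$z_i^{\mathcal M}=\frac{\mathrm{Tr}\,T_i^{\beta\omega}}{\mathrm{Tr}\,e^{-\beta H}}\le\|T_i\|^{\beta\omega-2}\,(\mathrm{Tr}\,T_i^2)\;e^{\beta\inf\mathrm{spec}\,H}$$

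Along each path, the time ordered exponential of the last two terms of (5.2) has norm at most $\exp(-\int\Phi(u(t))\,dt)$. The reference paths $u_I(t)$ are independent brownian motions, whose variance over the interval is $g\omega/\ell$.

For $T_1$ we use Lemma 4. For $T_2$ we use $\Phi\ge\min\Phi$, the Schur test and the brownian maximal inequality. With (5.3) we obtain:

$$\limsup_{\beta\to\infty}z_1\le e^{\frac32-3a^2\ell/\omega},\qquad \limsup_{\beta\to\infty}z_2\le6\,e^{\frac32-a^2\ell/(128g\omega)}\tag{5.7}$$

By (5.1), $a^2\ell/\omega\ge c\Delta^{-\kappa}$. So $z\equiv z_1+z_2\le\exp(-c\Delta^{-\kappa})$ for $\beta$ large.

Now label the cells by their middle block and their time interval. They form a square lattice, which is the union of three tilings. So $k$ given cells are all bad with probability at most $z^{k/3}$. Neighbouring good cells share a block or an instant, and therefore have the same sign.

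Suppose that two cells of one row are not both good with the same sign. Then, for some $k\ge1$, there is a set of $k$ bad cells, connected through sides or corners, within distance $k$ of one of them. Otherwise every bad cluster meeting the row could be bypassed through good cells. This event has probability at most $\sum_kk^2C^kz^{k/3}\le Cz^{1/3}$.

By item (iv) of the appendix, $\langle u_I^4\rangle\le C$. Since $a$ is of the order of a power of $\Delta$, we get for all $I,I'$ and $g$ small:

$$\langle u_Iu_{I'}\rangle\ge\frac{a^2}{16}(1-Cz^{1/3})-Cz^{1/6}\ge\frac{a^2}{32}\tag{5.8}$$

We let $\beta\to\infty$, average over $I,I'$, and use (iv) with Jensen's inequality:

$$
\frac{a^2}{32}\le\Big\langle\Big(\frac1L\sum_{\vec x}(-1)^{\vec x}\phi_{\vec x}\Big)^2\Big\rangle\le\frac{g\omega}{2L}+g^2\Big\langle\Big(\frac1L\sum_{\vec x}(-1)^{\vec x}n_{\vec x}\Big)^2\Big\rangle
$$

As $a$ does not depend on $L$, this proves Theorem 2.

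## Appendix

We collect the positivity properties used in §5, where $L/2$ is odd. Consider the reflection $\vec x\to1-\vec x$. Let $\hat N$ be the fermion number and $\hat N_1$ the number in the half $1\le\vec x\le L/2$. Following Lieb, [Li], we write the Fock space as a tensor product by setting, for $\vec x$ in that half:

$$a^+_{\vec x}(-1)^{\hat N_1}=c^+_{\vec x}\otimes1,\qquad (-1)^{\hat N_1}a^-_{1-\vec x}=(-1)^{\vec x+1}\,1\otimes c^+_{\vec x}$$

The $c^\pm$ are fermion operators with real matrices. With $(-1)^{\vec x}\phi_{\vec x}$ as oscillator coordinates, we find:

$$
\begin{gathered}
H=H_1\otimes1+1\otimes H_1-\tfrac12\sum_{\vec x=1,\,L/2}\big(c^+_{\vec x}\otimes c^+_{\vec x}+c^-_{\vec x}\otimes c^-_{\vec x}\big),\\
\hat N-\tfrac L2=\hat N_1\otimes1-1\otimes\hat N_1
\end{gathered}\tag{A1}
$$

with $H_1$ real. The two crossing bonds have the same sign because $L/2$ is odd. Expanding a trace in the crossing terms writes it as a positive combination of products, with the same functional for each half. The other cuts of the ring are treated in the same way.

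(i) The expansion shows that $\mathrm{Tr}\,e^{i\alpha(\hat N-L/2)}e^{-\beta H}\ge0$ for real $\alpha$. So the zeroth Fourier coefficient in $\alpha$ is the largest. Letting $\beta\to\infty$, the ground state energy is attained at $\hat N=L/2$. An odd number of fermions hop on a ring without signs, so the ground state in this sector is unique, by the Perron–Frobenius theorem.

(ii) For cuts between blocks, (A1) also applies to $H'(u)$, with each half carrying its own field. By the Schwarz inequality, $Z(u)^2$ is at most the product of the partition functions of the two symmetrized fields. The chessboard estimate, [FILS], then bounds $Z(u)$ by the geometric mean over the fields generated by reflecting the individual triples. The limit $\beta\to\infty$ gives the inequality for $\Phi$ used in Lemma 4.

(iii) In the sector $\hat N=L/2$ the fermion trace in a time dependent field is positive, again because there are no signs. The projection on this sector is $\sum_k1_{\hat N_1=k}\otimes1_{\hat N_1=k}$. Hence $\mathbb P$ is reflection positive across bonds. It is reflection positive in time because $H$ is real and self adjoint.

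(iv) Given the fermion world lines $n_x$, the phonon field is gaussian. Precisely, $\phi=\xi-gS(n-\frac12)$, where $\xi$ has covariance $gS$ and is independent of the world lines. Here $S$ acts on time only, is positive and has integral $1$. In particular $|\phi_x|\le|\xi_x|+g/2$.
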